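\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\K{\mathcal{K}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\V{\mathcal{V}}
\def\ft{\mathfrak{t}}
\def\rv{\mathbf{r}}
\def\Ht{\widetilde{H}}
\def\la{\langle}
\def\ra{\rangle}
\def\ep{\epsilon}
\def\vir{\mathrm{vir}}
\def\git{/\!\!/}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{$A$-Model Instanton Sums at All Genera}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a formula for the gauge instanton sums of an $A$-twisted linear
sigma model at any genus. It holds in every phase of a toric model, and in
every smooth phase of a non-abelian model with smooth abelianization. Neither
compactness nor positivity of the first Chern class is required. The answer is
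a trace over the solutions of the Coulomb branch equations that stay bounded
at weak coupling, weighted by an explicit handle operator. Solutions fixed by
a Weyl reflection, which are usually discarded, can contribute. In a compact
Fano quiver model, one of the thirteen vacua is of this kind for all values of
the coupling.
\end{abstract}

\section{Introduction}

The $A$-twist turns an $\mathcal N=(2,2)$ Gauged Linear Sigma Model (GLSM)
into a topological field theory whose correlators have two descriptions. Deep
in a phase they are sums over gauge instantons, and each term is an
intersection number on a moduli space of quasimaps \cite{W,MP,CKM}. On the
Coulomb branch they appear as finite sums over the critical points of an
effective twisted superpotential. The first description carries the
enumerative meaning, while the second is far easier to evaluate.

For compact toric models, Melnikov and Plesser \cite{MelP} obtained the second
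description by adapting Vafa's treatment of Landau-Ginzburg theories
\cite{Vafa}. They found
\begin{equation}\label{eq:old}
\la F\ra_g=\sum_{p}F(p)\,\Ht(p)^{g-1},
\end{equation}
where $p$ runs over the critical points and $\Ht$ is the Hessian times the
product of the matter field masses. They left open the instanton sums at
$g>0$, the phases with mixed Coulomb-Higgs vacua, and the higher genus
correlators of non-compact models. Mixed vacua have since been studied in
\cite{GMS}, and path integral arguments have extended eqn.(\ref{eq:old}) to
non-abelian groups \cite{NS,CCP,BZ,ClK}. The resulting rule is to divide $\Ht$
by the product of the roots, to discard every solution on which a root
vanishes, and to sum over the remaining Weyl orbits, which are assumed to be
non-degenerate.

Much less has been proved about the instanton sums themselves. At arbitrary
genus there is the Vafa-Intriligator formula for Grassmannians \cite{ST,MO},
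recently extended to partial flag varieties by Ontani, Sinha and Xu
\cite{OSX}. Related fixed point computations appear in \cite{BFK}. For general
targets the results are confined to genus zero. Szenes and Vergne \cite{SV}
treated toric varieties, and Ontani \cite{O} treated non-abelian quotients
whose abelianization is compact and semi-positive.

In this note we remove the restrictions on genus, positivity and compactness
together. Consider a GLSM with connected gauge group $G$, Weyl group $W$,
matter representation $V$ and no superpotential. Under the smoothness
hypothesis of section \ref{s:data}, we show that the instanton sum at genus
$g\ge1$ converges deep in the phase, and equals
\begin{equation}\label{eq:main}
\la F\ra_g=\sum_{p\in\V/W}\nu(p)\,F(p)\,E(p)^{g-1}.
\end{equation}
Here $\V$ is the set of solutions of the vacuum equations that remain bounded
at weak coupling. The integer $\nu(p)$ is the multiplicity of the sign
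character of the stabilizer $W_p$ in the local ring of the solution. The handle
operator $E$ is an explicit antisymmetrized determinant, given in
eqn.(\ref{eq:E}), and it has no poles on the Weyl walls. A residue form of the
result also covers $g=0$. No isolated torus fixed points are needed, and the
solutions may be degenerate.

When all solutions are simple and bounded, eqn.(\ref{eq:main}) proves the usual
rule. In general it corrects that rule. We will give a compact Fano model in
which a solution on a Weyl wall has $\nu=1$ for every value of the coupling.
Dropping it gives the wrong answer at every genus.

The proof draws on several known ideas. Its genus zero step follows Ontani
\cite{O} and rests on theorems of Webb \cite{Webb} and Martin \cite{Martin}.
The integration cycle is that of \cite{SV}. Raising the genus by inserting the
Euler class of a Frobenius algebra is standard \cite{ST,Abrams}, and the
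description of the diagonal by a determinant is due to Scheja and Storch
\cite{SS}. That only some critical points describe a non-Fano toric variety is
familiar from quantum cohomology \cite{GW}. What is new, to our knowledge, is
the general formula at all genera, with the operator $E$ and the contribution
of the walls.

Section \ref{s:over} sets up the model and states the theorem, and section
\ref{s:proof} proves it. Section \ref{s:app} gives some consequences and two
compact examples. In section \ref{s:nc} we solve the non-compact model of
\cite{MelP} at every positive genus, and section \ref{s:disc} describes what
remains open.

\section{An Overview of the Model}\label{s:over}

\subsection{Charges, Phases and Masses}\label{s:data}

Let $G$ be a connected complex reductive group, with maximal torus $T$ of rank
$r$ and Cartan subalgebra $\ft$. A basis of cocharacters gives coordinates
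$\sigma_a$ on $\ft$. If there are $\ell$ positive roots, we set
\[
\Delta=\prod_{\alpha>0}\alpha(\sigma),\qquad
\Pi=\prod_{\alpha}\alpha(\sigma)=(-1)^\ell\Delta^2 .
\]
The weights of $V$ are $Q_1,\dots,Q_n$. We assume that they span $\ft^*$, and
write $c_1=\sum_iQ_i$.

Remove from the cone generated by the $Q_i$ all cones generated by fewer than
$r$ of them. The components of what remains are open convex cones, the
\emph{phases}. Fix a phase $\K$ containing a character $\theta$ of $G$, and put
$X=V\git_\theta G$ and $X_T=V\git_\theta T$. We assume that $X$ is non-empty
and that
\begin{quote}
$(*)$ either $G=T$, or both $G$ and $T$ act freely on their
$\theta$-semistable loci.
\end{quote}
This covers all toric phases, including orbifolds. It also covers all moduli
spaces of quiver representations for which $\theta$ vanishes on no proper
non-zero sub-dimension vector.

Let $S$ be a flavor torus acting on $V$, commuting with $G$ and containing the
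dilations. Its equivariant parameters are the twisted masses $m_i$, and we
write
\[
\xi_i=Q_i(\sigma)+m_i .
\]
We call the masses \emph{admissible} if there is a point $\sigma^0$ with
$\operatorname{Re}\xi_i(\sigma^0)>0$ for all $i$. This is an open convex
condition, and positive masses always satisfy it. If the $Q_i$ lie in an open
half-space, the model is compact and all masses, including $m=0$, are
admissible.

A \emph{basis of the phase} is a set $I$ of $r$ indices such that the cone on
$\{Q_i\}_{i\in I}$ contains $\K$. It determines a point $\sigma_I$, at which
$\xi_i=0$ for $i\in I$.

\subsection{The Instanton Sums}

Let $C$ be a smooth projective curve of genus $g$. A quasimap is a $G$-bundle
on $C$ with a section of the associated $V$-bundle that is stable away from
finitely many base points. Its degree $\beta$ is a linear function on the
characters of $G$. The moduli space $\M_\beta(C)$ is proper over the affine
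quotient of $V$ and carries a virtual class \cite{CKM}. A polynomial
$F\in\C[\ft]^W$ defines a characteristic class of the universal bundle at a
point of $C$, and
\begin{equation}\label{eq:sum}
\la F\ra_g=\sum_\beta q^\beta\int_{[\M_\beta(C)]^{\vir}}F .
\end{equation}
The $S$-fixed loci are compact, so each integral is defined by localization as
a rational function of the masses.

The semistable locus is the same for all characters in $\K$. By
\cite[Lemma 3.2.1]{CKM}, the degrees that occur are therefore non-negative on
all of these characters, and only constant maps have $\beta(\theta)=0$. In
particular, finitely many degrees occur below any bound on $\beta(\theta)$, and
we may treat eqn.(\ref{eq:sum}) as a formal power series.

The coupling $q$ defines a $W$-invariant point of the dual torus
$T^\vee\simeq(\C^*)^r$, through $q^d=q^\beta$ for a cocharacter $d$ of degree
$\beta$. We will also need the $W$-invariant point $\ep\in T^\vee$ given by
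$\ep^d=(-1)^{\sum_{\alpha>0}\alpha(d)}$.

\subsection{The Bounded Vacua}

Let $U\subset\ft$ be the set on which no $\xi_i$ vanishes, and define
\[
\Phi_a=\prod_i\xi_i^{Q_i^a},\qquad
H=\det_{a,b}\Big(\sum_i\frac{Q_i^aQ_i^b}{\xi_i}\Big),\qquad
\Ht=H\prod_i\xi_i .
\]
By the Cauchy-Binet formula, $\Ht$ is a polynomial. The vacuum equations of the
$G$ theory are $\Phi(\sigma)=\ep q$, with $\sigma\in U$. We do \emph{not}
remove the walls $\Delta=0$.

For now we allow any $q\in T^\vee$ and independent masses $m\in\C^n$, and we
study $\Phi=q$. Let $m$ range over a closed ball of admissible masses, and let
$\Omega\subset\ft$ be a $W$-invariant open ball containing all the points
$\sigma_I(m)$. Write $\rv(q)=-\log|q|$. Let $\D_L$ be the set of $q$ for which
$\rv(q)$ lies in $\K$ at distance greater than $L$ from its boundary.

\begin{lemma}\label{l:roots}
\begin{enumerate}
\item[(a)] As $L\to\infty$, the solutions in $\overline\Omega$ with
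$q\in\D_L$ approach the set $\{\sigma_I(m)\}$ uniformly.
\item[(b)] For $q$ in a compact set, the $\xi_i$ are bounded away from zero on
the solutions in $\overline\Omega$.
\item[(c)] If $c_1\in\overline\K$, then for large $L$ and $q\in\D_L$ every
solution lies in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every solution satisfies
\begin{equation}\label{eq:log}
\rv(q)=\sum_i\big(-\log|\xi_i|\big)\,Q_i .
\end{equation}
Take a sequence of solutions with $(\sigma,m)\to(\sigma^*,m^*)$, and let $J$ be
the set of $i$ with $\xi_i\to0$. The coefficients in eqn.(\ref{eq:log}) tend to
$+\infty$ for $i\in J$ and are bounded otherwise.

If $L\to\infty$ along the sequence, the cone on $Q_J$ must therefore meet $\K$.
By Carath\'eodory's theorem and the definition of a phase, $J$ contains a basis
$I$ of the phase. Hence $\sigma^*=\sigma_I(m^*)$, which proves (a).

If instead $q$ stays in a compact set, pair eqn.(\ref{eq:log}) with
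$\operatorname{Re}(\sigma^0-\sigma^*)$, where $\sigma^0$ is chosen for $m^*$.
Each $Q_i$ with $i\in J$ is positive on this vector, so $J$ is empty. This
proves (b).

For (c), the first argument excludes bounded sequences outside $\Omega$. If
$|\sigma|\to\infty$ and $\sigma/|\sigma|\to\sigma^*$, write
\[
\rv(q)+c_1\log|\sigma|=\sum_i\Big(-\log\frac{|\xi_i|}{|\sigma|}\Big)Q_i .
\]
The left side lies in $\K$ at distance greater than $L$ from the boundary. The
right side stays a bounded distance from the cone on those $Q_i$ that
annihilate $\sigma^*$. That cone has dimension less than $r$ and misses $\K$,
which is a contradiction as $L\to\infty$.
\end{proof}

Fix a large $L$. For $q\in\D_L$, the solutions in $\Omega$ form a compact
analytic subset of $\Omega\cap U$, and so a finite set $\V$. These are the
\emph{bounded vacua}. Let $B_p$ be the local ring of the equations at $p$, let
$B=\bigoplus_{p\in\V}B_p$, and define a sum of Grothendieck residues
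\begin{equation}\label{eq:R}
R_q(f)=\sum_{p\in\V}\Res_p\left[f\,\frac{\prod_a\Phi_a}{\prod_i\xi_i}\,
\frac{d\sigma_1\cdots d\sigma_r}{(\Phi_1-q_1)\cdots(\Phi_r-q_r)}\right].
\end{equation}
A simple solution contributes $f(p)/\Ht(p)$.

By Lemma \ref{l:roots}, no solution enters or leaves $\Omega\cap U$ as $(q,m)$
varies. The standard properties of residues \cite[Ch.~5]{GH} then show that the
algebras $B$ form a holomorphic vector bundle, that $R_q(f)$ is holomorphic in
$(q,m)$ for $f$ regular on $U$, and that the pairing $R_q(ff')$ on $B$ is
non-degenerate.

\subsection{The Handle Operator}

For $x,y\in U$ set
\[
M_{ab}(x,y)=\sum_iQ_i^b\,
\frac{\xi_i(x)^{Q_i^a}-\xi_i(y)^{Q_i^a}}{\xi_i(x)-\xi_i(y)}
\prod_{j<i}\xi_j(x)^{Q_j^a}\prod_{j>i}\xi_j(y)^{Q_j^a}.
\]
Each quotient is a Laurent polynomial in $\xi_i(x)$ and $\xi_i(y)$. A
telescoping sum gives
\begin{equation}\label{eq:tele}
\Phi_a(x)-\Phi_a(y)=\sum_bM_{ab}(x,y)(x_b-y_b).
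\end{equation}
Put
\[
D(x,y)=\det M(x,y)\,\frac{\prod_i\xi_i(x)}{\prod_a\Phi_a(x)},
\]
so that $D(\sigma,\sigma)=\Ht(\sigma)$. For the masses of the $G$ theory, we
define
\begin{equation}\label{eq:E}
\mathcal E(x,y)=\frac{(-1)^\ell}{|W|\,\Delta(x)\Delta(y)}
\sum_{v,w\in W}\sgn(vw)\,D(vx,wy),\qquad E(\sigma)=\mathcal E(\sigma,\sigma).
\end{equation}
The sum is anti-invariant in each variable, and so is divisible by
$\Delta(x)\Delta(y)$. Thus $E$ is $W$-invariant and regular on all of $U$. For
$G=T$ it equals $\Ht$.

\begin{theorem}
Assume $(*)$ and let the masses be admissible. The coefficients in
eqn.(\ref{eq:sum}) are regular at these masses. For all $g\ge0$, all
$F\in\C[\ft]^W$ and all couplings $q$ in $\D_L$, the sum converges absolutely,
and
\begin{equation}\label{eq:res}
\la F\ra_g=\frac1{|W|}\,R_{\ep q}\big(\Pi\,F\,E^g\big).
\end{equation}
For $g\ge1$ this equals eqn.(\ref{eq:main}), where $\V$ is taken at $\ep q$ and
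$\nu(p)$ is the multiplicity of the sign character of $W_p$ in $B_p$. Moreover,
\begin{equation}\label{eq:count}
\sum_{p\in\V/W}\nu(p)=\chi(X)
\end{equation}
whenever $G$ and $T$ act freely.
\end{theorem}

\section{From Gauge Instantons to Vacua}\label{s:proof}

\subsection{Toric Models}

Let $Z_d(f)$ be the integral of a polynomial $f$ over the space of degree $d$
quasimaps from $\P^1$ to $X_T$. This space is
$\bigoplus_iH^0(\mathcal O(Q_i(d)))\git T$, and its obstruction bundle comes
from the groups $H^1(\mathcal O(Q_i(d)))$ \cite{MP}. For generic independent
masses, the fixed loci are the products $\prod_{i\in I}\P^{Q_i(d)}$, with
stabilizers of order $|\det Q_I|$. Localization gives
\begin{equation}\label{eq:Zd}
Z_d(f)=\sum_I\frac1{|\det Q_I|}\Res_{\xi_I=0}
\Big[f\prod_i\xi_i^{-Q_i(d)-1}\prod_{i\in I}d\xi_i\Big].
\end{equation}

\begin{lemma}\label{l:toric}
The $Z_d(f)$ are regular at admissible masses, and
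$R_q(f)=\sum_dq^dZ_d(f)$, with absolute convergence on $\D_L$. Furthermore,
$\dim B=\sum_I|\det Q_I|$.
\end{lemma}

\begin{proof}
Since $\D_L$ is a connected Reinhardt domain, $R_q(f)$ has an absolutely
convergent Laurent expansion in $q$, with coefficients holomorphic in $m$. It
suffices to compute them for generic $m$, on a torus $|q_a|=\text{const}$ as
deep in the phase as we like.

By Lemma \ref{l:roots}(a), the bounded vacua then lie near the points
$\sigma_I$, and at $\sigma_I$ no $\xi_j$ with $j\notin I$ vanishes. Write
$Q_j=\sum_{i\in I}c_{ji}Q_i$, choose branches of the $\log\xi_j$, and introduce
the local coordinates
\[
u_i=\xi_i\prod_{j\notin I}\xi_j^{c_{ji}},\qquad i\in I .
\]
In these coordinates $\Phi_a=\prod_{i\in I}u_i^{Q_i^a}$. This is a covering of
degree $|\det Q_I|$, which gives the dimension of $B$.

The pull-back of $\prod_adq_a/q_a$ is $H\,d\sigma_1\cdots d\sigma_r$. The
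coefficient of $q^d$ in $R_q(f)=\sum_pf(p)/\Ht(p)$ is therefore
\[
\frac1{(2\pi i)^r}\sum_I\int f\prod_i\xi_i^{-Q_i(d)-1}\,
d\sigma_1\cdots d\sigma_r .
\]
The $I$-th cycle is the preimage of the $q$-torus. It is the torus
$|u_i|=\text{const}$, with its orientation multiplied by the sign of
$\det Q_I$. As $u_i/\xi_i$ is a unit, it is homologous to a small torus
$|\xi_i|=\text{const}$. Changing variables to $\xi_I$ gives eqn.(\ref{eq:Zd}).
\end{proof}

For $G=T$, the higher genus integrals follow from the usual integration over
the Jacobian; compare \cite{MO,BFK}. Let $\mathcal L_i$ be the line bundle of
charge $Q_i$, and choose a divisor $Y$ of $k\gg0$ distinct points on $C$. The
spaces $H^0(\mathcal L_i(Y))$ form bundles of rank $k_i=Q_i(d)+k+1-g$ over
$\operatorname{Jac}(C)^r$. The moduli space is cut out of their fibrewise
quotient by $T$ by requiring the sections to vanish on $Y$. Its virtual class
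is thus the Euler class $\prod_i\xi_i^k$.

By Grothendieck-Riemann-Roch, the $i$-th bundle has equivariant Euler class
\[
\xi_i^{k_i}e^{-\Theta_i/\xi_i},\qquad
\Theta_i=\sum_{a,b}Q_i^aQ_i^b\sum_{h=1}^g\psi_a^h\psi_b^{h+g},
\]
where the $\psi_a^h$ are a symplectic basis of $H^1$ of the $a$-th Jacobian.
Localization along the fibres gives eqn.(\ref{eq:Zd}) with the extra factor
$\prod_i\xi_i^g\,\exp(\sum_i\Theta_i/\xi_i)$. The exponential integrates to
$H^g$, so the genus $g$ integral is $Z_d(F\Ht^g)$. With Lemma \ref{l:toric},
this proves eqn.(\ref{eq:res}) for $G=T$.

\subsection{Non-Abelian Models at Genus Zero}

In this subsection and the next, $G$ and $T$ act freely. We repeat the
argument of \cite{O}, keeping the masses.

Rotate $\P^1$ with weight $z$. A fixed quasimap is constant apart from base
points at $0$ and $\infty$. Consider those whose entire degree $\beta$ sits at
$0$. Let $I_\beta[F](z)$ be their localization contribution, with $F$ inserted
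at $0$, pushed forward to $X$. We use three known results.

First, the fixed loci factorize \cite[\S4.1]{CKwall}, \cite{O}:
\begin{equation}\label{eq:split}
\int_{[\M_\beta(\P^1)]^{\vir}}F|_0\,F'|_\infty
=\sum_{\beta'+\beta''=\beta}\int_XI_{\beta'}[F](z)\,I_{\beta''}[F'](-z).
\end{equation}
The same formula holds for $X_T$, where
\[
I^T_d[f](z)=f(\sigma+zd)\prod_i
\frac{\prod_{k\le0}(\xi_i+kz)}{\prod_{k\le Q_i(d)}(\xi_i+kz)} .
\]

Second, Webb's theorem \cite[Theorem 1.1.1]{Webb}, in its equivariant and big
$I$-function forms \cite[\S6]{Webb}, states that
\begin{equation}\label{eq:webb}
I_\beta[F]=\frac1\Delta\sum_{d\mapsto\beta}\ep^d\,I^T_d[\Delta F].
\end{equation}
Here we have combined the factors of the roots $\pm\alpha$ into
$(-1)^{\alpha(d)}(\alpha+z\alpha(d))/\alpha$. The sum is over the finite,
$W$-stable set of toric quasimap degrees above $\beta$. It is anti-invariant,
so the quotient is an invariant function and defines a class on $X$.

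Third, Martin's formula \cite{Martin} states that
$\int_Xf=|W|^{-1}\int_{X_T}\Pi f$ for invariant $f$. Its proof pushes forward
along a flag bundle over $X$ and a closed embedding of that bundle in $X_T$.
Both maps are proper and commute with the compact flavor torus, so the formula
applies to our localized integrals.

Now insert eqn.(\ref{eq:webb}) in eqn.(\ref{eq:split}) with $F'=1$, and apply
Martin's formula. The factor $\Pi$ cancels the two denominators, up to
$(-1)^\ell$. What remains is the toric version of eqn.(\ref{eq:split}), with
$\Delta F$ at $0$ and $\Delta$ at $\infty$. We may set $z=0$ because the
$S$-fixed loci are compact. Lemma \ref{l:toric} then gives
\begin{equation}\label{eq:g0}
\la F\ra_0=\frac1{|W|}\sum_d(\ep q)^dZ_d(\Pi F)
=\frac1{|W|}R_{\ep q}(\Pi F).
\end{equation}

\subsection{Factorization}

We next show that the instanton sums factorize, and that polynomials in
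$\sigma$ supply a complete set of states.

\begin{lemma}\label{l:fact}
There are $F_1,\dots,F_{\chi(X)}\in\C[\ft]^W$ for which
$\eta_{ij}=\la F_iF_j\ra_0$ has an invertible constant term. If $\eta^{ij}$ is
the inverse matrix, then, as formal series,
\begin{equation}\label{eq:fact}
\la FF'\ra_0=\sum_{i,j}\la FF_i\ra_0\,\eta^{ij}\la F_jF'\ra_0,\qquad
\la F\ra_{g+1}=\sum_{i,j}\eta^{ij}\la FF_iF_j\ra_g .
\end{equation}
\end{lemma}

\begin{proof}
We use the standard degeneration argument \cite{Li}, \cite[\S6.5]{Ok}. For a
nodal curve with $k$ marked points, consider \emph{relative} quasimaps. Their
domain is obtained by inserting chains of rational curves at the nodes and
markings. Each inserted component has non-zero degree, and no base point lies
at a node or a marking.

These spaces are proper over the affine quotient, also in families. To see
this, embed the curves in some $\P^N$. Take the quasimaps to $X\times\P^N$ that
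are stable for the polarization $\delta\theta\oplus\mathcal O(3)$, with
$\delta>0$ small. They form a Deligne-Mumford stack proper over the affine
quotient \cite[Theorem 7.1.6]{CKM}, \cite[\S2.1]{CKbig}. They have no base
points in the $\P^N$ direction, so this stack maps to the space of stable maps
to $\P^N$. Our space is its base change to the given family of embedded curves.
The virtual class is the virtual pull-back from the stack of expanded domains,
for the obstruction theory given by the cohomology of the pulled-back tangent
complex of $[V/G]$.

Now let a smooth curve acquire one node at $t=0$, in a family with smooth total
space. The stack of expanded domains is smooth, and locally
$t=t_0t_1\cdots t_l$, where the $t_j$ smooth the nodes of the inserted chain.
Its central fibre is thus a reduced normal crossing divisor. The normalization
of this divisor is finite of degree one, and parametrizes domains with a chosen
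node in the chain.

Cutting at the chosen node gives a relative quasimap on the normalized curve,
whose values at the two new markings agree. The normalization sequence shows
that the two obstruction theories differ by the tangent space of $X$ at that
value. Virtual pull-back commutes with restriction to a divisor and with finite
push-forward \cite{Man}. Hence the integral for the smooth curve equals the
relative integral for the normalized curve, with the diagonal of $X$ inserted.

Let $\mathcal H$ be the localized equivariant cohomology of $X$, with its
non-degenerate Poincar\'e pairing. Let $Z_{g,k}(F)$ be the series of relative
invariants with $k$ markings, valued in $\mathcal H^{\otimes k}$, and put
$|F\ra=Z_{0,1}(F)$. We have shown that
\begin{enumerate}
\item[(i)] pairing one leg of $Z_{g,k+1}(F)$ with $|F'\ra$ gives
$Z_{g,k}(FF')$;
\item[(ii)] pairing $Z_{g,2}(F)$ with the diagonal gives $\la F\ra_{g+1}$.
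\end{enumerate}

The constant term of $|F\ra$ is the class of $F$ on $X$. By Kirwan surjectivity
\cite{Kirwan}, these classes span $\mathcal H$. In particular $\mathcal H$ is
even, and has dimension $\chi(X)$. Choose $F_i$ whose classes form a basis. The
$|F_i\ra$ are then a basis over the ring of formal series, and by (i) their
Gram matrix is $\eta_{ij}$. The diagonal is therefore
$\sum\eta^{ij}|F_i\ra\otimes|F_j\ra$. Both identities now follow from (i) and
(ii).
\end{proof}

\subsection{Identifying the Handle Operator}

It remains to compute $\sum\eta^{ij}F_iF_j$. We begin with the Scheja-Storch
identity \cite{SS}, in the form that we need.

\begin{lemma}\label{l:bez}
The image of $D$ in $B\otimes B$ is the inverse of the pairing $R_q$.
\end{lemma}

\begin{proof}
For a polynomial $f$, let $\Gamma(q',y)$ be the result of applying $R_{q'}$ to
$f(x)D(x,y)$ in the variable $x$. It is holomorphic for $q'$ near $q$ and $y$
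near $\V$. For generic $y$ the bounded solutions of $\Phi(x)=\Phi(y)$ are
simple. Those with $x\ne y$ have $\det M=0$ by eqn.(\ref{eq:tele}), while $x=y$
contributes $f(y)$. Thus $\Gamma(\Phi(y),y)=f(y)$ for all $y$ near $\V$. Since
$\Gamma(q,y)-\Gamma(\Phi(y),y)$ lies in the ideal of the $\Phi_a(y)-q_a$, we
get $\Gamma(q,y)=f(y)$ in $B$.
\end{proof}

Now take $B$ at the $W$-invariant point $\ep q$. The functional $R_{\ep q}$ is
$W$-invariant, as one sees by continuity from the expression $\sum f/\Ht$ at
nearby regular values. The pairing therefore stays non-degenerate on the
anti-invariant part $B^-$. Its inverse there is the projection of $D$ to
$B^-\otimes B^-$.

Polynomials surject onto $B$, and anti-invariant polynomials are multiples of
$\Delta$. So multiplication by $\Delta$ identifies $B^-$ with the algebra
\[
A=B^W/\{f:\Delta f=0\}.
\]
Define $\tau(f)=|W|^{-1}R_{\ep q}(\Pi f)$ on $A$. Then
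$\tau(ff')=(-1)^\ell|W|^{-1}R_{\ep q}(\Delta f\cdot\Delta f')$. By Lemma
\ref{l:bez} and eqn.(\ref{eq:E}), this pairing is non-degenerate, with inverse
$\mathcal E\in A\otimes A$. Writing $\mathcal E$ in dual bases gives
\begin{equation}\label{eq:trace}
\tau(fE)=\Tr_A(f).
\end{equation}

Suppose that the actions are free. Take generic masses, and take $q$ so deep in
the phase that the series $\eta^{ij}$ converge absolutely. By
eqn.(\ref{eq:g0}), $\la F\ra_0=\tau(F)$. The first identity in
eqn.(\ref{eq:fact}) shows that the $F_i$ span $A$, and they are independent
because $\eta$ is invertible. Hence $\mathcal E=\sum\eta^{ij}F_i\otimes F_j$,
and $E=\sum\eta^{ij}F_iF_j$ in $A$. Applying the second identity $g$ times, we
find
\[
\la F\ra_g=\tau(FE^g).
\]

The right side is holomorphic in the masses and in all couplings $q\in\D_L$. By
uniqueness of Laurent expansions, its coefficients are those of
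eqn.(\ref{eq:sum}), first for generic masses and then for all admissible ones.
This proves eqn.(\ref{eq:res}), together with the claims of regularity and
convergence.

Finally, in either case of $(*)$, eqn.(\ref{eq:trace}) gives
$\la F\ra_g=\Tr_A(FE^{g-1})$ for $g\ge1$. By Frobenius reciprocity, the orbit
of $p$ contributes a summand of $B^-$ of dimension $\nu(p)$. An invariant
function $f$ acts on it with the single eigenvalue $f(p)$, which proves
eqn.(\ref{eq:main}). For free actions we found $\dim B^-=\chi(X)$ at generic
parameters. The rank of the bundle $B^-$ is constant, so eqn.(\ref{eq:count})
follows. This completes the proof of the theorem.

\section{A Few Applications}\label{s:app}

\subsection{Some Properties of the Instanton Sums}

\subsubsection{Simple and Degenerate Vacua}

A simple solution on a wall has $\nu=0$. At a simple solution $p$ off the
walls, $\nu=1$, and $D(vp,wp)=0$ for $v\neq w$ by eqn.(\ref{eq:tele}). Hence
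\begin{equation}\label{eq:simple}
E(p)=\Ht(p)/\Pi(p),
\end{equation}
which is the weight proposed in \cite{NS,BZ,ClK}.

By eqn.(\ref{eq:trace}), any orbit with $\nu=1$ contributes $F(p)/E(p)$ at
genus zero, whether or not it lies on a wall. The same equation shows that $E$
annihilates the nilpotent elements of $A$. An orbit with $\nu\ge2$ therefore
has $E(p)=0$, and it contributes only at genus zero and one.

At genus zero one can avoid degenerate solutions by moving $\ep q$ to a generic
point of $T^\vee$, summing over simple solutions, and taking a limit \cite{O}.
This procedure fails at higher genus. With the weight (\ref{eq:simple}) it
gives $\chi(X_T)/|W|$ for $\la1\ra_1$, instead of $\chi(X)$.

\subsubsection{Rationality and Changes of Phase}

If $c_1\in\overline\K$, then all solutions are bounded, by Lemma
\ref{l:roots}(c). In that case $R_q(f)$ is a trace over the whole fibre of
$\Phi$, so the correlators of every genus are rational in $q$.

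A toric model always has such a phase $\K_0$, and eqn.(\ref{eq:old}) computes
its instanton sums. For generic $q$ deep in any other phase $\K$, the theorem
gives
\begin{equation}\label{eq:phases}
\la F\ra_g^{\K_0}=\la F\ra_g^{\K}+\sum_{p\notin\V}F(p)\,\Ht(p)^{g-1},
\end{equation}
where the left side is continued as a rational function. This proves at every
genus the splitting into Higgs and Coulomb contributions that was proposed in
\cite{MelP}. It does not require the absence of Coulomb-Higgs vacua. The last
sum runs over all solutions that escape to infinity, whether or not all of the
$\xi_i$ grow.

\subsection{Two Compact Examples}

\subsubsection{The Grassmannian}

For $G=GL(k)$ with $N$ massless fundamentals, the equations are
$\sigma_a^N=(-1)^{k-1}q$, and $M$ is diagonal. The Cauchy-Binet formula gives
\[
\mathcal E=\frac{(-1)^\ell}{\Delta(x)\Delta(y)}
\det_{a,b}\frac{x_a^N-y_b^N}{x_a-y_b}
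=\sum_\lambda s_\lambda(x)\,s_{\lambda^\vee}(y),
\]
where $s_\lambda$ is a Schur polynomial and $\lambda^\vee$ is the complement of
$\lambda$ in a $k\times(N-k)$ rectangle. We recover the quantum Euler class of
\cite{Abrams} and the Vafa-Intriligator formula.

\subsubsection{A Vacuum on a Weyl Wall}

Consider the quiver with three arrows from a node of rank two to a node of rank
three:
\[
G=(GL(2)\times GL(3))/\C^*,\qquad V=\operatorname{Hom}(\C^2,\C^3)^{\oplus3}.
\]
We use coordinates $(s_1,s_2;t_1,t_2,t_3)$ modulo a common shift, and take
$\theta=2\sum t_j-3\sum s_i$. The ranks are coprime, so $(*)$ holds. Since
$c_1=3\theta$, all solutions are bounded. The target is a Fano sixfold with
$\chi(X)=13$ and $\int_X\theta^6=57$ \cite{Drezet,BF}.

Set $m=0$. The solutions scale as $q^{1/3}$ and $E$ scales as $q^2$, so we may
compute at $q=1$. Fix the shift by $s_1=-s_2=x$. Let $e_k$ be the elementary
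symmetric functions of the $t_j$, and put
\[
P(s)=\prod_j(t_j-s),\qquad \omega_j=t_j^2-x^2,\qquad
\delta=\prod_{j<k}(t_j-t_k)^2 .
\]
The vacuum equations are
\[
\omega_j^3=1,\qquad P(\pm x)^3=-1 .
\]
The Hessian is the determinant of a reduced weighted Laplacian of the graph
$K_{2,3}$. Summing over its twelve spanning trees gives
$H=3^4\cdot4e_2/(\omega_1\omega_2\omega_3)$. As $\Pi=4x^2\delta$, we obtain
\begin{equation}\label{eq:kron}
\frac{\Ht}{\Pi}=\frac{81\,e_2\,(\omega_1\omega_2\omega_3)^2}{x^2\,\delta}.
\end{equation}
We now exhibit three families of solutions.

\medskip\noindent
(i) Choose cube roots of unity $a\neq a'$ and $\mu\ne aa'$. Set $t_3-x=a$,
$t_3+x=a'$, $t_2=-t_1$ and $t_1^2=x^2+\mu$. Then $P(x)=-\mu a$ and
$P(-x)=-\mu a'$, so the equations hold. We also have
\[
x^2=-\tfrac34aa',\qquad e_2=-t_1^2,\qquad \delta=-12\mu aa't_1^2 .
\]
This gives six orbits off the walls, each with $\Ht/\Pi=-9$ and $\theta^3=-1$.

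\medskip\noindent
(ii) Let $z=b^3$ satisfy $z^2-5z+3=0$. Set
\[
x^2=-\frac3{4b^2},\qquad e_1=b^2-\frac3{2b},\qquad
P(s)=\tfrac12+e_1v-s(b+v),\qquad v=s^2-x^2 .
\]
Then $P(\pm x)=\frac12\mp bx$ are cube roots of $-1$. Expanding gives
$P(s)P(-s)=1-v^3$, so the $\omega_j$ are the three cube roots of unity. We have
$e_2/x^2=-(4z+3)/3$ and $\prod_{j<k}(t_j+t_k)=e_1e_2-e_3=z-2$, whence
$\delta=-27/(z-2)^2$. The six values of the invariant $b=e_2+x^2$ give six
orbits off the walls. There are three for each sign in
\[
\frac{\Ht}{\Pi}=(4z+3)(z-2)^2=\frac{117\pm27\sqrt{13}}2=:E_\pm,\qquad
\theta^3=\frac{(2z-3)^3}{z}=\frac{35\pm13\sqrt{13}}2=:\kappa_\pm .
\]

\medskip\noindent
(iii) Let $p$ be the point with $x=0$ and $P(s)=-1-s^3$. It lies on the wall
$s_1=s_2$, and $W_p=\Z_2$. Near $p$, the three equations $\omega_j^3=1$ cut out
a smooth curve with coordinate $x$. On this curve
$t_j=t_j(0)+x^2/(2t_j(0))+O(x^4)$, and so $e_2=-\frac32x^2+O(x^4)$. Therefore
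\[
P(x)P(-x)=1,\qquad P(x)-P(-x)=-2x(e_2+x^2)=x^3+O(x^5).
\]
The remaining equation thus has a zero of order exactly three, and
$B_p=\C[x]/(x^3)$. The odd part of this ring is spanned by $x$, so $\nu(p)=1$.

To find $E(p)$, we compute the contribution of this orbit to $\la1\ra_0$. Along
the curve, eqn.(\ref{eq:kron}) and $\delta(p)=-27$ give $\Pi/\Ht\to2/9$. Taking
the three transverse residues first, we are left with
\[
\frac1{E(p)}=\frac1{|W_p|}\Res_{x=0}\left[\frac{\Pi}{\Ht}\,
d\log\big(\Phi_4-\Phi_4(p)\big)\right]
=\frac12\cdot\frac29\cdot3=\frac13 .
\]

\medskip
We have found thirteen orbits with $\nu\ge1$. By eqn.(\ref{eq:count}), each has
$\nu=1$ and no other orbit contributes. In particular, the solutions in (i) and
(ii) are simple, and eqn.(\ref{eq:simple}) applies to them. For all $g,k\ge0$
we conclude that
\begin{equation}\label{eq:kronall}
\la\theta^{3k}\ra_g=q^{k+2g-2}\Big[\,3^{g-1}\delta_{k,0}+6(-1)^k(-9)^{g-1}
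+3\sum_\pm\kappa_\pm^k\,E_\pm^{g-1}\Big].
\end{equation}

At genus zero this gives $\la1\ra_0=\la\theta^3\ra_0=0$ and
$\la\theta^6\ra_0=57$. These are the correct classical values, and none of them
was used in the derivation. At higher genus we find, for example,
$\la1\ra_2=300\,q^2$.

The first term in eqn.(\ref{eq:kronall}) comes from the wall. Without it we
would get $\la1\ra_1=12$ and $\la1\ra_0=-1/(3q^2)$, a negative power of $q$
that no instanton can produce.

\section{A Non-Compact Example}\label{s:nc}

We return to the model of \cite{MelP} with charges
\[
Q=\begin{pmatrix}1&1&1&-N&-1\\0&0&1&1&-2\end{pmatrix},\qquad N>2 .
\]
Its massless genus zero correlators violate the quantum cohomology relations
\cite{MelP}; see \cite{CCP} for the use of twisted masses in this problem. We
will take masses $\lambda m_i$ with $m_i>0$, and compute the limit
$\lambda\to0^+$ at every $g\ge1$.

The orbifold phase $\K_0$ is spanned by $Q_4$ and $Q_5$, and it contains
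$c_1=(2-N,0)$. Its only basis has determinant $2N+1$. By Lemmas
\ref{l:roots}(c) and \ref{l:toric}, the map $\Phi$ has degree $2N+1$.

The smooth phase $\K$ is spanned by $Q_1$ and $Q_3$. Its bases are $\{1,3\}$,
$\{2,3\}$, $\{1,4\}$, $\{2,4\}$ and $\{3,5\}$, all unimodular, so it has five
bounded vacua. Fix a generic $q$ deep in $\K$. The solutions at $(q,\lambda m)$
are $\lambda$ times the solutions at $(\lambda^{-c_1}q,m)$. Since
$-c_1\in\overline\K$, the coupling $\lambda^{-c_1}q$ stays in $\D_L$ as
$\lambda\to0$. Hence five solutions, counted with multiplicity, are of order
$\lambda$. As $\Ht$ is a homogeneous cubic in $\sigma$ and the masses, their
contribution tends to $5F(0)\,\delta_{g,1}$.

With $\sigma_2=\omega\sigma_1$, the massless equations are
\[
(1+\omega)(\omega-N)=q_2(1+2\omega)^2,\qquad
\sigma_1^{2-N}=q_1s(\omega),\qquad
s(\omega)=-\frac{(1+2\omega)(\omega-N)^N}{1+\omega},
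\]
and $\Ht=(N-2)(3N+1+2N\omega)\sigma_1^3$. They have $2(N-2)$ simple solutions,
which persist for small $\lambda$. Together with the five bounded vacua, these
exhaust the degree $2N+1$. Let $\omega_\pm$ be the roots of the quadratic.
Then eqn.(\ref{eq:phases}) gives, for $g\ge1$,
\begin{equation}
\lim_{\lambda\to0}\la\sigma_1^a\sigma_2^b\ra_g^{\K_0}
=5\,\delta_{g,1}\delta_{a+b,0}
+(N-2)^g\sum_\pm
\frac{\omega_\pm^b\,(3N+1+2N\omega_\pm)^{g-1}}{\big(q_1s(\omega_\pm)\big)^k},
\end{equation}
provided that $k=(a+b+3g-3)/(N-2)$ is an integer. Otherwise the limit is zero.
The correlators are rational in $(q,\lambda)$, so the result extends to generic
$q$.

In particular, $\la1\ra_1=2N+1$. The quantum cohomology relations, with
denominators cleared, vanish on the massless solutions and also at $\sigma=0$.
They therefore hold in every correlator with $g\ge1$. In this model their
failure is confined to the sphere.

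\section{Discussion}\label{s:disc}

We have shown that the instanton sums of a phase are traces over its bounded
vacua at every genus. For a non-abelian group, the states are the
anti-invariant elements of the local rings of these vacua. This agrees with
discarding the Weyl walls when the solutions there are simple, but not in
general. We close with two cases that the theorem does not cover.

\subsection{Non-Abelian Orbifold Phases}

Freeness of the action entered through the genus zero formula and through
Kirwan surjectivity. In a non-abelian orbifold phase, the state space has
twisted sectors, which polynomials in $\sigma$ do not reach at $q=0$. Both
sides of eqn.(\ref{eq:res}) still make sense, and we expect them to agree, as
they do for toric orbifolds. We have not proved this. One would need to show
that instanton corrections generate the twisted sectors.

\subsection{Models with a Superpotential}

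For a hypersurface in $X$, classes that do not come from the ambient space can
propagate around a handle. They are not of the form $|F\ra$, so the proof of
Lemma \ref{l:fact} does not apply. A higher genus version of the quantum
restriction formula of \cite{MP} would have to add their contribution to the
handle operator.

\end{document}
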